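# Robust estimation from dependent observations without spacing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the marginal distribution of $n$ dependent observations under the Hellinger loss. Lecestre obtained a risk bound for this problem by combining $\rho$-estimators computed on spaced subsamples. The spacing has to be tuned, and for Markov processes it multiplies the dimension term by $\log n$. We prove a stronger bound for the ordinary $\rho$-estimator computed on the whole sample. Up to a universal constant, it implies Lecestre's bound for all spacings at once. It allows adversarial outliers, and it is minimax for every rate of $\beta$-mixing. For a Markov chain with a trace-class transition operator and a spectral gap, the dependence only adds to the dimension of the model a constant free of $n$, whatever the model. This removes the logarithmic loss for Langevin diffusions and for finite state space hidden Markov models. The main tool is a domination of the shuffled trajectory by a mixture of product distributions.

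## 1 Introduction

Let $X_1,\dots,X_n$ be possibly dependent random variables whose distributions are close to an unknown $P$. We want to estimate $P$ using a model $\mathscr M$ which may be misspecified, from data which may contain outliers. The loss is the squared Hellinger distance $h^2(P,Q)=\frac12\int(\sqrt{dP}-\sqrt{dQ})^2$.

For i.i.d. data, the $\rho$-estimators of Baraud, Birgé and Sart [4] and Baraud and Birgé [3] have a risk of order at most $h^2(P,\mathscr M)+D_n/n$, where $D_n$ bounds the $\rho$-dimension of the model. Lecestre [16] extended this theory to dependent data. His procedure fixes an integer $t$ (written $s+1$ there), computes one $\rho$-estimator on each residue class $B$ modulo $t$, and aggregates the results. With $P_i=\mathcal L(X_i)$, Theorem 1 of [16] bounds the risk by a constant times

$$
\inf_{Q\in\mathscr M}\frac1n\sum_{i=1}^nh^2(P_i,Q)+\frac{tD_{\lceil n/t\rceil}}n+\frac1n\sum_B\mathbf K\Big(\mathcal L(\mathbf X_B)\,\Big\|\bigotimes_{i\in B}P_i\Big),\tag{1}
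$$

where $\mathbf K$ is the Kullback–Leibler divergence. To our knowledge this is the best available bound for general models and general dependent data. It has three limitations. The choice of $t$ requires prior knowledge of the process or a second independent sample. The last term can be infinite for every $t$, even for uniformly ergodic chains. Finally, even for a two-state chain, one has to take $t$ of order $\log n$.

We remove these limitations without modifying the estimator of [3]. Our main result, Theorem 1, holds for every partition of the sample, and the estimator does not need to know the partition. Its dependence term is always finite and ignores the order of the observations within a block.

Ignoring the order is what removes the logarithm. The divergence between a Markov trajectory and an i.i.d. sample grows linearly with their length. In contrast, Theorem 2 shows that our dependence term stays bounded when the transition operator is trace class and has a spectral gap. The risk is then at most of order

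$$
h^2(P,\mathscr M)+\frac{D_n+\Lambda}{n},
$$

where $\Lambda$ is an explicit function of the singular values of the operator. We apply this result to the two examples of [16]. For a one-dimensional Langevin diffusion, the rate $n^{-4/5}\log^{4/5}n$ becomes $n^{-4/5}$. For hidden Markov models with VC emission classes, the rate $n^{-1}\log^2n$ becomes $n^{-1}\log n$, and we reach $n^{-1}$ in regular bounded parametric models.

Several earlier methods address parts of this question. Using blocks only in the analysis is classical; see Janson [13], Sart [21] and, for $\rho$-estimators on finite models, the proof of Theorem 11 in [16]. Bernstein inequalities for Markov chains (Paulin [20]) avoid the logarithm for finite classes, with the inverse spectral gap as a multiplicative factor. Regeneration methods (Adamczak [1], Bertail and Portier [6], Banerjee and Alquier [2]) give concentration, VC and PAC-Bayes bounds in terms of the regeneration blocks. For least squares, Ziemann *et al.* [22] confine the mixing time to an additive term under a norm equivalence on the class. Baraud and Romon [5] study randomised estimators when part of an independent sample has been modified. Our bounds need nothing from the model except its $\rho$-dimension for i.i.d. data.

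The proof of Theorem 2 borrows from several sources. Han and Niles-Weed [11] used permanents and complex Gaussian variables to compare a shuffled sample of *independent* variables with an i.i.d. one, uniformly in the sample size. Domination by a mixture of products is the idea behind the de Finetti reduction of Christandl *et al.* [9], where the loss is polynomial in the sample size. The link between occupation measures and squared Gaussian fields is that of Dynkin's isomorphism; see Le Jan [17]. We also use a known formula for Hamiltonian paths, for which we refer to Irving and Omar [12].

Section 2 contains the general results. Sections 3 and 4 deal with diffusions and hidden Markov models, and Section 5 gives lower bounds. Proofs are in the appendix.

**Notation.** We write $[n]=\{1,\dots,n\}$ and $\mathbf x_B=(x_i)_{i\in B}$. The number of coordinates at which $\mathbf x$ and $\mathbf x'$ differ is $d_H(\mathbf x,\mathbf x')$. For $t\in[n]$, $\mathcal B_t$ is the partition of $[n]$ into residue classes modulo $t$. The space of centred functions in $L^2(\pi)$ is $L^2_0(\pi)$. The letter $C$ stands for a positive constant that may change from line to line. It is universal unless arguments are displayed. All state spaces are standard Borel.

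## 2 The estimator and the main result

### 2.1 Background on $\rho$-estimation

Let $\mathscr M$ be a countable set of distributions on $\mathscr X$. We fix a density $q$ for each $Q\in\mathscr M$ with respect to a common $\sigma$-finite measure. Let $\psi(x)=(x-1)/(x+1)$ and $\psi(\infty)=1$. With the conventions $0/0=1$ and $a/0=\infty$ for $a>0$, set

$$
\mathbf T_m(\mathbf x,q,q')=\sum_{i=1}^m\psi\Big(\sqrt{q'(x_i)/q(x_i)}\Big),\qquad \boldsymbol\Upsilon(\mathbf X,q)=\sup_{Q'\in\mathscr M}\mathbf T_n(\mathbf X,q,q').
$$

Throughout the paper, $\hat P$ is a $\rho$-estimator based on $\mathbf X=(X_1,\dots,X_n)$, that is, a measurable element of the Hellinger closure of

$$
\Big\{Q\in\mathscr M:\ \boldsymbol\Upsilon(\mathbf X,q)<\inf_{Q'\in\mathscr M}\boldsymbol\Upsilon(\mathbf X,q')+11.36\Big\}.\tag{2}
$$

For $Q\in\mathscr M$, $\mathbf Y\sim Q^{\otimes m}$ and $y>0$, define

$$
w_m(Q,y)=\mathbb E\sup_{Q'\in\mathscr M:\ mh^2(Q,Q')<y^2}\big|\mathbf T_m(\mathbf Y,q,q')-\mathbb E\mathbf T_m(\mathbf Y,q,q')\big|,
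$$

$$
D_m(Q)=1\vee\frac3{2^{21/2}}\sup\Big\{y^2:w_m(Q,y)>\frac{3y^2}{64}\Big\},\qquad \overline D_m=\sup_{k\le m,\ Q\in\mathscr M}D_k(Q).
$$

Thus $D_m(Q)$ is the $\rho$-dimension function of [3, 16] evaluated at well-specified i.i.d. data. The quantity $D_m$ in (1) is a non-decreasing bound on that function over all product distributions, so $\overline D_m\le D_m$.

If the supremum defining $w_m(Q,y)$ runs over $N$ elements, Bernstein's maximal inequality and the variance bound (13) recalled below give

$$
w_m(Q,y)\le C\big(y\sqrt{\log 2N}+\log 2N\big).\tag{3}
$$

In particular $\overline D_m\le C\log(2|\mathscr M|)$ for a finite model.

### 2.2 A measure of dependence for unordered samples

Let $\mathcal F_m(P)$ be the set of measurable functions $F:\mathscr X^m\to\mathbb R$ that are symmetric in their arguments and satisfy

$$
|F(\mathbf x)-F(\mathbf x')|\le d_H(\mathbf x,\mathbf x')\ \text{ for all }\mathbf x,\mathbf x',\qquad \int e^F\,dP^{\otimes m}\le1 .
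$$

For a random vector $\mathbf Z=(Z_1,\dots,Z_m)$, we set

$$
\Delta(\mathbf Z|P)=\sup_{F\in\mathcal F_m(P)}\mathbb E[F(\mathbf Z)].
$$

This is a permutation-invariant version of the divergence of Dupuis and Mao [10], taken with the Hamming distance. It lies in $[0,m]$, and it vanishes when $\mathbf Z\sim P^{\otimes m}$. The next two lemmas are proved in Appendix A.

**Lemma 1.** *Let $R_j$ be the conditional distribution of $Z_j$ given $Z_1,\dots,Z_{j-1}$. For all $F\in\mathcal F_m(P)$,*

$$
\mathbb E\exp\Big(\frac12\Big[F(\mathbf Z)-11\sum_{j=1}^mh^2(R_j,P)\Big]\Big)\le1 .
$$

**Lemma 2.** *The following properties hold.*

1. *$\Delta(\mathbf Z|P)\le11\sum_j\mathbb E[h^2(R_j,P)]$.*
2. *If $F\in\mathcal F_m(Q)$, then $\frac12[F-11mh^2(P,Q)]\in\mathcal F_m(P)$.*
3. *$\Delta(\mathbf Z|P)\le\Delta(\mathbf Z'|P)+\mathbb E[d_H(\mathbf Z,\mathbf Z')]$ for any pair $(\mathbf Z,\mathbf Z')$.*

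### 2.3 Main result

**Theorem 1.** *Let $X_1,\dots,X_n$ be arbitrary random variables. For every distribution $P$, every $Q\in\mathscr M$ and every partition $\mathcal B$ of $[n]$,*

$$
\mathbb E\big[h^2(P,\hat P)\big]\le c_0\Big\{6h^2(P,Q)+\frac1n\sum_{B\in\mathcal B}\big[2D_{|B|}(Q)+\Delta(\mathbf X_B|P)\big]\Big\},\tag{4}
$$

*with $c_0=10240$. Moreover, let $R_i$ be the conditional distribution of $X_i$ given the earlier variables of its block. For all $\xi>0$, with probability at least $1-e^{-\xi}$,*

$$
h^2(P,\hat P)\le c_0\Big\{6h^2(P,Q)+\frac2n\sum_{B\in\mathcal B}\big[D_{|B|}(Q)+\xi\big]+\frac{11}n\sum_{i=1}^nh^2(R_i,P)\Big\}.\tag{5}
$$

The proof is in Section B.1. Since $\hat P$ does not depend on $\mathcal B$, the bounds may be optimised over the partition. This gives the following corollary, proved in Section B.2. We denote by $\beta_t$ the usual $\beta$-mixing coefficient, that is, the supremum over $i$ of the total variation distance between the joint law of $((X_j)_{j\le i},(X_j)_{j\ge i+t})$ and the product of its two marginals.

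**Corollary 1.** *For arbitrary random variables with marginals $P_1,\dots,P_n$,*

$$
\begin{aligned}
\mathbb E\Big[\frac1n\sum_{i=1}^nh^2(P_i,\hat P)\Big]\le{}& C\inf_{Q\in\mathscr M}\frac1n\sum_{i=1}^nh^2(P_i,Q)\\
&+C\min_{t\in[n]}\Big\{\frac{t\overline D_{\lceil n/t\rceil}}n+\frac1n\sum_{B\in\mathcal B_t}\mathbf K\Big(\mathcal L(\mathbf X_B)\Big\|\bigotimes_{i\in B}P_i\Big)\Big\}.
\end{aligned}\tag{6}
$$

*If all the marginals equal $P$, then*

$$
\mathbb E\big[h^2(P,\hat P)\big]\le Ch^2(P,\mathscr M)+C\min_{t\in[n]}\Big\{\frac{t\overline D_{\lceil n/t\rceil}}n+\beta_t\Big\}.\tag{7}
$$

Inequality (6) is Theorem 1 of [16] with the best spacing, obtained from a single sample. Our numerical constants are larger than those of [16], and we have not optimised them.

Inequality (7) covers processes for which (1) is infinite. An example is the chain that stays in place with probability $\lambda\in(0,1)$ and otherwise draws a new point from an atomless $P$. Every block with at least two elements has infinite divergence, whereas $\beta_t\le\lambda^t$.

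### 2.4 Robustness to adversarial outliers

Suppose that the process of interest is $\mathbf X'$ and that we observe $\mathbf X$. Let

$$
O=d_H(\mathbf X,\mathbf X')
$$

be the number of outliers. Summing property 3 of Lemma 2 over the blocks gives the following.

**Corollary 2.** *For any joint distribution of $(\mathbf X,\mathbf X')$, inequality (4) remains true with $\Delta(\mathbf X'_B|P)$ in place of $\Delta(\mathbf X_B|P)$, after adding $c_0\mathbb E[O]/n$ to its right-hand side.*

Corollary 1 of [16] requires the contaminating variables to be mutually independent and independent of the process. Here the positions and values of the outliers may depend on the whole trajectory.

### 2.5 The case of Markov chains

Let $(H_i)$ be a stationary Markov chain with marginal $\pi$ and transition operator $\Gamma$. We do not assume reversibility. When the restriction of $\Gamma$ to $L_0^2(\pi)$ is compact, we denote its singular values by $\lambda_j=\lambda_j(\Gamma)$, in non-increasing order, and set

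$$
\Lambda(\Gamma)=\frac1{1-\lambda_1}\sum_{j\ge1}\log\frac1{1-\lambda_j}\ \le\ \frac{\sum_j\lambda_j}{(1-\lambda_1)^2}.\tag{8}
$$

Otherwise we set $\Lambda(\Gamma)=\infty$. Hence $\Lambda(\Gamma)$ is finite exactly when $\Gamma$ is trace class and $\lambda_1<1$.

**Theorem 2.** *Assume that $\Lambda(\Gamma)<\infty$. Let $m\ge1$ and $\mathbf H=(H_1,\dots,H_m)$.*

1. *There are a finite measure $\nu$ and a measurable family of product probabilities $\mathbf R^\omega=R_1^\omega\otimes\dots\otimes R_m^\omega$ such that*

$$
\mathbb E[\Phi(\mathbf H)]\le\int\Big(\int\Phi\,d\mathbf R^\omega\Big)\nu(d\omega)
$$

*for all symmetric measurable $\Phi\ge0$, and such that, for all $a\ge0$ with $e^a\lambda_1<1$,*

$$
\int\exp\Big(a\sum_{i=1}^mh^2(R_i^\omega,\pi)\Big)\nu(d\omega)\le\prod_{j\ge1}\frac{1+e^a\lambda_j}{1-e^a\lambda_j}.\tag{9}
$$

2. *For all $F\in\mathcal F_m(\pi)$,*

$$
\mathbb E\exp\Big(\frac{1-\lambda_1}{22}\big[F(\mathbf H)-88\Lambda(\Gamma)\big]\Big)\le1.
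$$

*In particular $\Delta(\mathbf H|\pi)\le88\Lambda(\Gamma)$.*

3. *If $\Gamma$ is self-adjoint and positive semi-definite, then $\Delta(\mathbf H|\pi)\le12\sum_j\lambda_j/(1-\lambda_j)$.*

The proof is in Section B.3. None of these bounds depends on $m$. By comparison, $\mathbf K(\mathcal L(\mathbf H)\|\pi^{\otimes m})$ equals $m-1$ times the mutual information of $H_1$ and $H_2$. We deduce the following result in Section B.4.

**Theorem 3.** *Let $X'_i=\phi(H_i)$ for a measurable map $\phi$, let $P=\mathcal L(X'_1)$, and let the observation $\mathbf X$ contain $O$ outliers as in Section 2.4. Let $Q\in\mathscr M$, $\xi>0$, and let $t\in[n]$ satisfy $\Lambda(\Gamma^t)<\infty$. On an event determined by $H_1,\dots,H_n$, of probability at least $1-e^{-\xi}$,*

$$
h^2(P,\hat P)\le C\Big\{h^2(P,Q)+\frac On+\frac1n\sum_{B\in\mathcal B_t}D_{|B|}(Q)+\frac tn\Big[\Lambda(\Gamma^t)+\frac\xi{1-\lambda_1(\Gamma^t)}\Big]\Big\}.\tag{10}
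$$

*Furthermore,*

$$
\mathbb E\big[h^2(P,\hat P)\big]\le C\Big\{h^2(P,\mathscr M)+\frac{\mathbb E[O]}n+\inf_{t\ge1}\frac tn\big[\overline D_n+\Lambda(\Gamma^t)\big]\Big\}.\tag{11}
$$

With $t=1$, the constant in front of $\overline D_n/n$ is universal, however slowly the chain mixes.

Larger values of $t$ give a simple criterion. The divergence $\chi^2(\mathcal L(H_1,H_{1+t})\|\pi\otimes\pi)$ is the squared Hilbert–Schmidt norm of $\Gamma^t$ on $L_0^2(\pi)$. If it is at most $1/2$, then $\Gamma^{2t}$ has trace norm at most $1/2$ on that space, and $\Lambda(\Gamma^{2t})\le2$ by (8). The infimum in (11) is then at most $6t\overline D_n/n$. It is therefore enough for the chain to mix to a fixed precision, whereas (1) calls for a precision that tends to zero with $n$.

## 3 The invariant distribution of a diffusion process

### 3.1 The framework

Let $(Y_u)_{u\ge0}$ be the stationary solution of the Langevin equation

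$$
dY_u=dB_u-\nabla U(Y_u)\,du
$$

in $\mathbb R^d$. We assume that $U$ is of class $\mathcal C^2$ and that its Hessian is at least $\kappa\,\mathrm{Id}$ for some $\kappa>0$. The invariant distribution $\overline P$ has density proportional to $e^{-2U}$. We observe $X'_i=Y_{i\delta}$, $i\in[n]$, up to $O$ outliers.

**Theorem 4.** *For every countable model $\mathscr M$,*

$$
\mathbb E\big[h^2(\overline P,\hat P)\big]\le C\Big\{h^2(\overline P,\mathscr M)+\frac{\mathbb E[O]}n+\frac1n\min\Big(\overline D_n+(1-e^{-\kappa\delta})^{-d-2},\ \Big\lceil\frac{\log(d+3)}{\kappa\delta}\Big\rceil\overline D_n\Big)\Big\}.
$$

The proof is in Appendix C. The estimator uses neither $\kappa$ nor $\delta$.

### 3.2 Log-concave densities

Consider the log-concave distributions whose mean has norm at most $n$ and whose covariance has its eigenvalues in $[1/n,n]$. Lemma 6 of [16], which builds on [14, 15], provides for $\epsilon\le1/e$ an $\epsilon$-net of this class with log-cardinality at most $C(d)[\log n+E_d(\epsilon)]$. Here

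$$
E_1(\epsilon)=\epsilon^{-1/2},\qquad E_2(\epsilon)=\epsilon^{-1}\log^{3/2}(1/\epsilon),\qquad E_3(\epsilon)=\epsilon^{-2},
$$

and $E_d(\epsilon)=\epsilon^{-(d-1)}\log^{(d+1)(d+2)/2}(1/\epsilon)$ for $d\ge4$. We take this net as our model, with $\epsilon^2=r_n$ given in the table.

| $d$ | Rate in [16] with the best spacing | $r_n$ |
|---|---|---|
| $1$ | $n^{-4/5}\log^{4/5}n$ | $n^{-4/5}$ |
| $2$ | $n^{-2/3}\log^{5/3}n$ | $n^{-2/3}\log n$ |
| $3$ | $n^{-1/2}\log^{1/2}n$ | $n^{-1/2}$ |
| $\ge4$ | $n^{-2/(d+1)}\log^{d+2+2/(d+1)}n$ | $n^{-2/(d+1)}\log^{d+2}n$ |

**Corollary 3.** *For $n\ge n_0(U,\delta)$, we have $\mathbb E[h^2(\overline P,\hat P)]\le C(d)\,r_n+C\,\mathbb E[O]/n$.*

The constant in front of $r_n$ depends on the dimension only. For $d=1$ and $d=3$, $r_n$ is the order of the minimax lower bound of Kim and Samworth [14] for i.i.d. log-concave data. We do not claim a lower bound for the diffusion experiment itself.

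## 4 Hidden Markov models

### 4.1 The framework

Let $(S_i,Y_i)_{i\ge1}$ be a hidden Markov model. The hidden chain $(S_i)$ has $K^*$ states, an arbitrary initial distribution, and an irreducible aperiodic transition matrix $\Gamma_*$. Its invariant distribution $\pi^*$ has smallest weight $\pi_{\min}$. Let $\tau\ge1$ be the smallest integer such that $\Gamma_*^\tau$ has norm at most $1/2$ on $L_0^2(\pi^*)$.

As in [16], the target is the stationary distribution $P^*$ of $L$ consecutive observations. We observe $X'_i=(Y_i,\dots,Y_{i+L-1})$, $i\in[n]$, up to $O$ outliers. One corrupted $Y_j$ produces at most $L$ outliers.

**Theorem 5.** *For every countable model $\mathscr M$ and every $\xi>0$, with probability at least $1-e^{-\xi}$,*

$$
h^2(P^*,\hat P)\le C\Big\{h^2(P^*,\mathscr M)+\frac On+\frac{L+\tau}n\Big[\overline D_n+K^*+\log\frac1{\pi_{\min}}+\xi\Big]\Big\}.
$$

The proof is in Appendix D.

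### 4.2 Rates of convergence

Let $\overline{\mathscr M}$ be a set of laws of $L$ consecutive observations of hidden Markov models with $K$ states, where $2\le K<n$. Assumption 3 of [16] requires the emission models to have countable $\epsilon$-nets, and the $K^L$ associated classes of product densities to be VC-subgraph, with indices summing to at most $\overline V$. Under this assumption, the proof of Theorem 4 in [16], taken with $s=0$, provides a countable model $\mathscr M$ such that

$$
\overline D_n\le CL\overline V\log n,\qquad h^2(P^*,\mathscr M)\le C\big[h^2(P^*,\overline{\mathscr M})+L\epsilon^2+L\overline V/n\big].
$$

Integrating Theorem 5 for this model gives

$$
\mathbb E\big[h^2(P^*,\hat P)\big]\le C\Big\{h^2(P^*,\overline{\mathscr M})+L\epsilon^2+\frac{\mathbb E[O]}n\Big\}+C(\Gamma_*,L)\frac{\overline V\log n}n.\tag{12}
$$

The last term is of order $\overline V\log^2n/n$ in Theorems 4 and 12 of [16]. The remaining logarithm in (12) comes from the VC bound on the dimension, and it is also present for i.i.d. data. Since our results only involve the dimension at one point, we can remove it in regular models.

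**Corollary 4.** *Let $\{P_\theta:\theta\in\Theta\}$ be a family indexed by a bounded set $\Theta\subset\mathbb R^p$. Assume that $P^*=P_{\theta^*}$ and that, for some $a,b>0$,*

$$
a\|\theta-\theta^*\|\le h(P_\theta,P^*)\le b\|\theta-\theta^*\|\quad\text{for all }\theta\in\Theta.
$$

*Let $\mathscr M$ be indexed by a maximal $n^{-1/2}$-separated subset of $\Theta$, and write $\hat P=P_{\hat\theta}$. Then*

$$
a^2\,\mathbb E\|\hat\theta-\theta^*\|^2\le\mathbb E\big[h^2(P^*,\hat P)\big]\le\frac{C(\Gamma_*,L,p,a,b)+C\,\mathbb E[O]}n .
$$

This corollary is also proved in Appendix D. For emissions in exponential families, Proposition 2 of [16] gives conditions for the lower inequality. The upper one follows from the continuity of the Fisher information established there.

## 5 Optimality of the bounds

Let $d\in[n]$ and let $\mathscr M$ be the set of distributions with rational weights on $\{0,\dots,2d\}$. For a class $\mathscr C$ of stationary processes on this set, we denote by $\mathcal R_n(\mathscr C)$ the minimax squared Hellinger risk for estimating the marginal from $n$ observations.

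**Theorem 6.** *We have $\overline D_n\le8d$, and the following lower bounds hold.*

1. *Let $(b_t)_{t\ge1}$ be a non-increasing sequence in $[0,1]$. If $\mathscr C$ is the class of processes with $\beta_t\le b_t$ for all $t$, then*

$$
\mathcal R_n(\mathscr C)\ge\frac1{128}\min_{t\in[n]}\Big\{\frac{td}n+b_t\Big\}.
$$

2. *Let $\lambda\in[0,1)$. If $\mathscr C$ is the class of Markov chains whose transition operator is self-adjoint, positive semi-definite and has $\lambda_1\le\lambda$, then*

$$
\mathcal R_n(\mathscr C)\ge\frac1{32}\min\Big\{1,\frac d{n(1-\lambda)}\Big\}.
$$

The proof is in Appendix E. The same estimator $\hat P$ attains both bounds up to a universal constant, for every sequence $(b_t)$ and every $\lambda$. For the first class this is (7). For the second it follows from (4) with a single block and part 3 of Theorem 2.

We also show in Appendix E that the minimax risk is at least of order $n^{-1}\log n$ over the processes whose mutual information between past and future at lag $t$ is at most $e^{-t}$. Exponential decay of the information, which is the property of Markov processes used in [16], is thus not enough to remove the logarithm.

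## Appendix A. Auxiliary results

### A.1 Proof of Lemma 1

We start with one coordinate. Let $f$ have oscillation at most $1$ and satisfy $\int e^fdP=1$. Then $f\le1$, and $v=e^{f/2}-1$ satisfies

$$
v\le\sqrt e-1,\qquad \int v\,dP=-\frac12\int v^2dP.
$$

Let $R$ be a probability, let $p,r$ be densities of $P,R$ with respect to a common measure, and set $\eta=\sqrt r-\sqrt p$. Since $r=p+2\sqrt p\,\eta+\eta^2$ and $2v\sqrt p\,\eta\le\frac12v^2p+2\eta^2$,

$$
\int v\,dR\le\int(2+v)\eta^2\le2(1+\sqrt e)\,h^2(R,P)\le\tfrac{11}2h^2(R,P).
$$

Hence $\int e^{f/2}dR\le\exp(\frac{11}2h^2(R,P))$.

We now proceed one coordinate at a time, in the spirit of Marton [18]. Set

$$
F_j(x_1,\dots,x_j)=\log\int e^{F(x_1,\dots,x_j,\mathbf y)}P^{\otimes(m-j)}(d\mathbf y),
$$

so that $F_0\le0$ and $F_m=F$. As a function of $x_j$, the difference $f=F_j-F_{j-1}$ has oscillation at most $1$ and satisfies $\int e^fdP=1$. By the first step,

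$$
\exp\Big(\frac12\Big[F_j(Z_1,\dots,Z_j)-11\sum_{i\le j}h^2(R_i,P)\Big]\Big),\qquad 0\le j\le m,
$$

is a supermartingale. Its initial value is at most $1$. ∎

### A.2 Proof of Lemma 2

Property 1 follows from Lemma 1 and Jensen's inequality. Property 2 is Lemma 1 with reference distribution $Q$ and $\mathbf Z\sim P^{\otimes m}$. Property 3 follows from $F(\mathbf Z)\le F(\mathbf Z')+d_H(\mathbf Z,\mathbf Z')$. ∎

### A.3 Hamiltonian paths and permanents

For an $m\times m$ matrix $A$, let

$$
\operatorname{ham}A=\sum_\sigma\prod_{i=1}^{m-1}A_{\sigma(i)\sigma(i+1)},\qquad \operatorname{per}A=\sum_\sigma\prod_{i=1}^mA_{i\sigma(i)},
$$

where $\sigma$ runs over the permutations of $[m]$. We write $A_I$ for the principal submatrix indexed by $I$, and $J$ for the matrix of ones. The functions $\operatorname{ham}$, $\operatorname{per}$ and $\det$ equal $1$ on the empty matrix. The first identity below is the weighted form of Proposition 2 in [12]. We include the short proof.

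**Lemma 3.** *For every $m\times m$ matrix $A$,*

$$
\operatorname{ham}A=\sum_{I\subset[m]}\det\big((J-A)_I\big)\operatorname{per}A_{I^c},\qquad \operatorname{per}A=\sum_{I\subset[m]}\operatorname{per}\big((A-J)_I\big)\operatorname{ham}A_{I^c}.
$$

*Proof.* Let $Z=\operatorname{diag}(z_1,\dots,z_m)$, and consider the formal power series $\Xi=1+\sum_{l\ge0}\mathbf 1^{\top}(ZA)^lZ\mathbf 1$. The formula for the determinant of a rank-one perturbation gives

$$
\det\big(\mathrm{Id}-Z(A-J)\big)=\det(\mathrm{Id}-ZA)\,\Xi .
$$

The coefficient of $\prod_{i\in I}z_i$ in $\Xi$ is $\operatorname{ham}A_I$. For any matrix $A'$, this coefficient is $\det(-A'_I)$ in $\det(\mathrm{Id}-ZA')$. By MacMahon's master theorem, it is $\operatorname{per}A'_I$ in $1/\det(\mathrm{Id}-ZA')$. To conclude, solve the displayed equation for $\Xi$, then for $1/\det(\mathrm{Id}-ZA)$, and extract the coefficient of $z_1\cdots z_m$. ∎

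## Appendix B. Main results

### B.1 Proof of Theorem 1

Fix $Q\in\mathscr M$ and set

$$
G_m(\mathbf x)=\sup_{Q'\in\mathscr M}\Big\{\mathbf T_m(\mathbf x,q,q')+\frac m8h^2(Q,Q')\Big\}.
$$

**Lemma 4.** *The function $G_m/160-2D_m(Q)$ belongs to $\mathcal F_m(Q)$.*

We first deduce the theorem. Let $Q'$ belong to the set (2). By antisymmetry of $\mathbf T_n$,

$$
-\mathbf T_n(\mathbf X,q,q')\le\boldsymbol\Upsilon(\mathbf X,q')\le\boldsymbol\Upsilon(\mathbf X,q)+11.36\le G_n(\mathbf X)+11.36 .
$$

It follows that $\frac n8h^2(Q,Q')\le2G_n(\mathbf X)+11.36$, and this extends to the closure of (2). The expression maximised in $G_n$ is additive over the blocks. Therefore

$$
nh^2(Q,\hat P)\le16\sum_{B\in\mathcal B}G_{|B|}(\mathbf X_B)+91 .
$$

By Lemma 4 and property 2 of Lemma 2, the function

$$
F^{(m)}=\tfrac12\big[G_m/160-2D_m(Q)-11mh^2(P,Q)\big]
$$

belongs to $\mathcal F_m(P)$. Using $h^2(P,\hat P)\le2h^2(P,Q)+2h^2(Q,\hat P)$, we get

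$$
nh^2(P,\hat P)\le56322\,nh^2(P,Q)+10240\sum_{B}\big[D_{|B|}(Q)+F^{(|B|)}(\mathbf X_B)\big]+182.
$$

Since $D_m(Q)\ge1$, we obtain, for every value of $\mathbf X$,

$$
nh^2(P,\hat P)\le c_0\Big\{6nh^2(P,Q)+\sum_{B\in\mathcal B}\big[2D_{|B|}(Q)+F^{(|B|)}(\mathbf X_B)\big]\Big\}.\tag{$*$}
$$

Taking expectations proves (4).

For (5), set $V_B=\frac12[F^{(|B|)}(\mathbf X_B)-11\sum_{i\in B}h^2(R_i,P)]$. Lemma 1 gives $\mathbb Ee^{V_B}\le1$, so $\mathbb E\exp(|\mathcal B|^{-1}\sum_BV_B)\le1$ by convexity. By Markov's inequality, $\sum_BV_B\le|\mathcal B|\xi$ with probability at least $1-e^{-\xi}$. Inserting this in $(*)$ gives (5). ∎

#### B.1.1 Proof of Lemma 4

The function $G_m$ is symmetric, and it changes by at most $2$ when one coordinate changes. It remains to bound its exponential moment. We use two known results. First, Proposition 3 of [3] gives

$$
\int\psi\big(\sqrt{q'/q}\big)\,dQ\le-\tfrac38h^2(Q,Q'),\qquad\int\psi^2\big(\sqrt{q'/q}\big)\,dQ\le3\sqrt2\,h^2(Q,Q').\tag{13}
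$$

Second, let $Y_1,\dots,Y_m$ be i.i.d. and let $V=\sup_f|\sum_if(Y_i)|$, where $f$ runs over a countable class of centred functions with $|f|\le2$ and $m\mathbb Ef^2(Y_1)\le\sigma^2$. Bousquet's inequality [7, Theorem 12.5] states that for $u\ge0$,

$$
\log\mathbb Ee^{uV}\le u\mathbb EV+(\sigma^2+4\mathbb EV)\,\frac{e^{2u}-1-2u}4 .
$$

Let $\mathbf Y\sim Q^{\otimes m}$, $D=D_m(Q)$, $u=1/160$ and $y_j^2=2560\cdot2^jD$ for $j\ge0$. Let $V_j$ be the supremum that appears in the definition of $w_m(Q,y_j)$. Since $y_j^2>2^{21/2}D/3$, we have $\mathbb EV_j\le3y_j^2/64$. By (13) we may take $\sigma^2=3\sqrt2\,y_j^2$. As $(e^{2u}-1-2u)/4\le0.51u^2$,

$$
\log\mathbb Ee^{uV_j}\le uy_j^2\Big(\frac3{64}+4.44\times0.51\,u\Big)\le\frac{uy_j^2}{16}=2^jD .
$$

By (13), the expression maximised in $G_m(\mathbf Y)$ has mean at most $-mh^2(Q,Q')/4$. It is therefore at most $V_0$ when $mh^2(Q,Q')<y_0^2$, and at most $V_j-y_j^2/8$ when $y_{j-1}^2\le mh^2(Q,Q')<y_j^2$. Consequently

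$$
\mathbb Ee^{uG_m(\mathbf Y)}\le e^D+\sum_{j\ge1}e^{-2^jD}\le e^{2D}.\qquad∎
$$

### B.2 Proof of Corollary 1

The blocks of $\mathcal B_t$ have at most $\lceil n/t\rceil$ elements. Property 1 of Lemma 2, the inequality $2h^2\le\mathbf K$ and the chain rule for $\mathbf K$ give

$$
\Delta(\mathbf X_B|Q)\le22\sum_{i\in B}\big[h^2(P_i,Q)+\mathbb Eh^2(R_i,P_i)\big]\le22\sum_{i\in B}h^2(P_i,Q)+11\,\mathbf K\Big(\mathcal L(\mathbf X_B)\Big\|\bigotimes_{i\in B}P_i\Big).
$$

We obtain (6) from (4) with $P=Q$ and from $h^2(P_i,\hat P)\le2h^2(P_i,Q)+2h^2(Q,\hat P)$.

When all marginals equal $P$, we have $\mathbb Eh^2(R_i,P)\le\mathbb E\,d_{TV}(R_i,P)\le\beta_t$. Hence $\Delta(\mathbf X_B|P)\le11|B|\beta_t$, and (7) follows from (4). ∎

### B.3 Proof of Theorem 2

**Step 1: the kernel.** The singular value decomposition provides two real orthonormal families $(u_j)$ and $(v_j)$ in $L^2_0(\pi)$ such that $\Gamma f=\int f\,d\pi+\sum_j\lambda_j\langle f,v_j\rangle u_j$. The sum $\sum_j\lambda_j(u_j^2+v_j^2)$ is integrable. After setting all these functions to zero on a null set, we may assume that it is finite everywhere. The series

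$$
g(x,y)=\sum_{j\ge1}\lambda_ju_j(x)v_j(y)
$$

then converges absolutely everywhere, including on the diagonal. The function $k=1+g$ is a density of $(H_1,H_2)$ with respect to $\pi\otimes\pi$. By the Markov property, $\mathbf H$ has density $\prod_{i<m}k(x_i,x_{i+1})$.

Write $k[\mathbf x]$ and $g[\mathbf x]$ for the matrices $(k(x_i,x_l))_{i,l}$ and $(g(x_i,x_l))_{i,l}$. For every symmetric $\Phi$ that is bounded or non-negative,

$$
\mathbb E[\Phi(\mathbf H)]=\frac1{m!}\int\Phi(\mathbf x)\operatorname{ham}k[\mathbf x]\,\pi^{\otimes m}(d\mathbf x).\tag{14}
$$

For $\Phi\ge0$, we apply the first identity of Lemma 3 and group the sets $I$ by cardinality. This gives

$$
\mathbb E[\Phi(\mathbf H)]\le\sum_{r=0}^m\iint\Phi(\mathbf y,\mathbf x)\,\frac{|\det g[\mathbf y]|}{r!}\,\frac{|\operatorname{per}k[\mathbf x]|}{(m-r)!}\,\pi^{\otimes r}(d\mathbf y)\,\pi^{\otimes(m-r)}(d\mathbf x).\tag{15}
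$$

**Step 2: the determinant.** By the Cauchy–Binet formula,

$$
\det g[\mathbf y]=\sum_{j_1<\dots<j_r}\lambda_{j_1}\cdots\lambda_{j_r}\det\big(u_{j_l}(y_i)\big)_{i,l}\,\det\big(v_{j_l}(y_i)\big)_{i,l}.
$$

By orthonormality, each determinant on the right has squared norm $r!$ in $L^2(\pi^{\otimes r})$. The Cauchy–Schwarz inequality then gives

$$
\sum_{r\ge0}e^{ar}\int\frac{|\det g[\mathbf y]|}{r!}\,\pi^{\otimes r}(d\mathbf y)\le\prod_j(1+e^a\lambda_j).\tag{16}
$$

**Step 3: the permanent.** Let $\zeta_0,\zeta_1,\dots$ be independent standard complex Gaussian variables, so that each $|\zeta_j|^2$ is exponential with mean $1$. Set

$$
\mathcal U_+(x)=\zeta_0+\sum_{j\ge1}\sqrt{\lambda_j}\,\zeta_ju_j(x),\qquad\mathcal U_-(x)=\zeta_0+\sum_{j\ge1}\sqrt{\lambda_j}\,\zeta_jv_j(x),
$$

$$
W=\sum_{j\ge1}\lambda_j|\zeta_j|^2,\qquad M=|\zeta_0|^2+W .
$$

For each $x$ the two series converge almost surely and in quadratic mean. Almost surely they also converge in $L^2(\pi)$, with $\int|\mathcal U_\pm|^2d\pi=M$ and $\int\mathcal U_\pm\,d\pi=\zeta_0$. Thus $R_\pm=M^{-1}|\mathcal U_\pm|^2\cdot\pi$ are random probabilities, and

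$$
h^2(R_\pm,\pi)=1-\frac{\int|\mathcal U_\pm|\,d\pi}{\sqrt M}\le1-\frac{|\zeta_0|}{\sqrt M}\le\frac WM .\tag{17}
$$

We have $\mathbb E[\mathcal U_+(x)\overline{\mathcal U_-(y)}]=k(x,y)$. Wick's formula for complex Gaussian variables therefore gives, for $\mathbf x=(x_1,\dots,x_N)$,

$$
\operatorname{per}k[\mathbf x]=\mathbb E\prod_{i=1}^N\mathcal U_+(x_i)\overline{\mathcal U_-(x_i)} .
$$

Applying $|zz'|\le(|z|^2+|z'|^2)/2$ to the two products, we get the inequality between measures

$$
|\operatorname{per}k[\mathbf x]|\,\pi^{\otimes N}(d\mathbf x)\le\tfrac12\,\mathbb E\big[M^N\big(R_+^{\otimes N}+R_-^{\otimes N}\big)(d\mathbf x)\big].\tag{18}
$$

Since $\mathbb E|\zeta_0|^{2l}=l!$, the binomial formula shows that for $z\ge0$,

$$
\mathbb E\Big[\frac{(|\zeta_0|^2+zW)^N}{N!}\,\Big|\,W\Big]=\sum_{l=0}^N\frac{(zW)^l}{l!}.\tag{19}
$$

By convexity, $Me^{aW/M}\le|\zeta_0|^2+e^aW$. Together with (17) and (19), this gives, for every $N\ge0$,

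$$
\mathbb E\Big[\frac{M^N}{N!}e^{aNh^2(R_\pm,\pi)}\Big]\le\mathbb E\exp(e^aW)=\prod_j\frac1{1-e^a\lambda_j}.\tag{20}
$$

**Step 4: proof of part 1.** Let $\omega=(r,\pm,\mathbf y,\zeta)$, where $0\le r\le m$ and $\mathbf y$ has $r$ coordinates. For each value of $(r,\pm)$, define

$$
\nu(d\omega)=\frac{|\det g[\mathbf y]|}{r!}\,\frac{M^{m-r}}{2(m-r)!}\,\pi^{\otimes r}(d\mathbf y)\,\mathbb P(d\zeta),\qquad\mathbf R^\omega=\delta_{y_1}\otimes\dots\otimes\delta_{y_r}\otimes R_\pm^{\otimes(m-r)} .
$$

The domination follows from (15) and (18). Since $\sum_ih^2(R_i^\omega,\pi)\le r+(m-r)h^2(R_\pm,\pi)$, inequality (9) follows from (16) and (20). The case $a=0$ shows that $\nu$ is finite.

**Step 5: proof of part 2.** Take $a=(1-\lambda_1)/2$. Lemma 1 and Jensen's inequality give

$$
\int e^{aF/11}d\mathbf R^\omega\le\Big(\int e^{F/2}d\mathbf R^\omega\Big)^{2a/11}\le\exp\Big(a\sum_ih^2(R_i^\omega,\pi)\Big).
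$$

We have $e^a\le(1-a)^{-1}=2/(1+\lambda_1)$, so that $e^a\lambda_j\le2\lambda_j/(1+\lambda_j)<1$. Part 1 with $\Phi=e^{aF/11}$ yields

$$
\mathbb Ee^{aF(\mathbf H)/11}\le\prod_j\frac{1+3\lambda_j}{1-\lambda_j}\le\prod_j(1-\lambda_j)^{-4}=e^{4(1-\lambda_1)\Lambda(\Gamma)} .
$$

This is the stated exponential inequality. The bound on $\Delta$ follows by Jensen's inequality.

**Step 6: proof of part 3.** We can now take $v_j=u_j$. Then $R_+=R_-$, $\operatorname{per}k[\mathbf x]\ge0$, and (18) is an equality. Wick's formula also gives $\operatorname{per}g[\mathbf y]=\mathbb E\prod_i|\mathcal U_+(y_i)-\zeta_0|^2\ge0$. Hence

$$
\gamma_r:=\int\frac{\operatorname{per}g[\mathbf y]}{r!}\,\pi^{\otimes r}(d\mathbf y)=\frac{\mathbb E[W^r]}{r!}.
$$

Let $F\in\mathcal F_m(\pi)$, which is a bounded function. We multiply the second identity of Lemma 3 by $F/m!$ and integrate. By (14) and the Lipschitz property of $F$,

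$$
\mathbb E\Big[\frac{M^m}{m!}\int F\,dR_+^{\otimes m}\Big]=\sum_{r=0}^m\int\mathbb E[F(\mathbf y,H_{r+1},\dots,H_m)]\frac{\operatorname{per}g[\mathbf y]}{r!}\pi^{\otimes r}(d\mathbf y)\ge\sum_{r=0}^m\gamma_r\big(\mathbb E[F(\mathbf H)]-r\big).
$$

By property 1 of Lemma 2, (17) and (19), the left-hand side is at most

$$
11\,\mathbb E\Big[\frac{M^{m-1}W}{(m-1)!}\Big]=11\sum_{r=0}^mr\gamma_r.
$$

It follows that

$$
\mathbb E[F(\mathbf H)]\le12\,\frac{\sum_{r\le m}r\gamma_r}{\sum_{r\le m}\gamma_r}\le12\,\frac{\sum_{r\ge0}r\gamma_r}{\sum_{r\ge0}\gamma_r}=12\sum_j\frac{\lambda_j}{1-\lambda_j}.
$$

The last equality is obtained by taking the logarithmic derivative of $\sum_r\gamma_rz^r=\prod_j(1-z\lambda_j)^{-1}$ at $z=1$. ∎

### B.4 Proof of Theorem 3

We use $(*)$ with $\mathcal B=\mathcal B_t$. The Lipschitz property gives

$$
\sum_BF^{(|B|)}(\mathbf X_B)\le O+\sum_BF^{(|B|)}(\mathbf X'_B).
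$$

Composing $F^{(|B|)}$ with $\phi$ in each coordinate gives an element of $\mathcal F_{|B|}(\pi)$, and $(H_i)_{i\in B}$ is a stationary chain with operator $\Gamma^t$. Part 2 of Theorem 2 thus applies to each block. Convexity and Markov's inequality, used as in the proof of (5), show that with probability at least $1-e^{-\xi}$,

$$
\sum_BF^{(|B|)}(\mathbf X'_B)\le t\Big[88\Lambda(\Gamma^t)+\frac{22\,\xi}{1-\lambda_1(\Gamma^t)}\Big].
$$

This proves (10). The same sum has expectation at most $88t\Lambda(\Gamma^t)$, which gives the bound in (11) for $t\le n$. For $t>n$ that bound is trivial, because $h^2\le1\le\overline D_n$. ∎

## Appendix C. Diffusion processes

**Proof of Theorem 4.** The semigroup of the diffusion is the self-adjoint semigroup on $L^2(\overline P)$ associated with the Dirichlet form $\frac12\int|\nabla f|^2d\overline P$. We use Milman's spectral comparison [19, Theorem 1.1] and recall its proof.

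The Hessian of $2U$ is at least $2\kappa\,\mathrm{Id}$. By Caffarelli's contraction theorem [8], $\overline P$ is therefore the image of $\mathcal N(0,(2\kappa)^{-1}\mathrm{Id})$ under a $1$-Lipschitz map $T$. The map $f\mapsto f\circ T$ preserves $L^2$ norms and does not increase the Dirichlet form. By the min–max principle, the form has a discrete spectrum, and its ordered eigenvalues are at least those of the Gaussian form. The latter are $\kappa(\alpha_1+\dots+\alpha_d)$ with $\alpha\in\{0,1,\dots\}^d$.

Let $\Gamma$ be the transition operator over time $\delta$ and set $z=e^{-\kappa\delta t}$. The comparison gives $\lambda_1(\Gamma^t)\le z$ and $\sum_j\lambda_j(\Gamma^t)\le(1-z)^{-d}$. By (8),

$$
\Lambda(\Gamma^t)\le(1-z)^{-d-2}.
$$

We apply (11) with $t=1$ and with $t=\lceil\log(d+3)/(\kappa\delta)\rceil$. In the second case $z\le1/(d+3)$, so that $\Lambda(\Gamma^t)\le e\le e\overline D_n$. ∎

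**Proof of Corollary 3.** For $n$ large enough, $\overline P$ belongs to the class covered by the net, so $h^2(\overline P,\mathscr M)\le r_n$. In every dimension $E_d(\sqrt{r_n})\le C(d)nr_n$, hence $\overline D_n\le C(d)nr_n$ by (3). Finally $nr_n\ge(1-e^{-\kappa\delta})^{-d-2}$ for $n$ large enough. We conclude with Theorem 4. ∎

## Appendix D. Hidden Markov models

**Proof of Theorem 5.** Let $t=L-1+\tau$. The bound is trivial if $t>n$, so we assume that $t\le n$.

Suppose first that $S_1\sim\pi^*$. Then $H_i=(S_j,Y_j)_{i\le j<i+L}$ is a stationary Markov chain, and $X'_i$ is a function of $H_i$. Its transition operator satisfies

$$
\Gamma^tf(H_i)=(\Gamma_*^\tau\bar f)(S_{i+L-1}),\qquad\text{where }\bar f(s)=\mathbb E[f(H_1)\,|\,S_1=s].
$$

The map $f\mapsto\bar f$ preserves means and does not increase $L^2$ norms. On centred functions, $\Gamma^t$ therefore has rank at most $K^*-1$ and norm at most $1/2$. This gives $\Lambda(\Gamma^t)\le2K^*\log2$.

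For an arbitrary initial distribution, the law of $(H_1,\dots,H_n)$ is at most $1/\pi_{\min}$ times the stationary one. We apply (10) with $\xi+\log(1/\pi_{\min})$ in place of $\xi$. For each $Q\in\mathscr M$, with probability at least $1-e^{-\xi}$,

$$
h^2(P^*,\hat P)\le C\Big\{h^2(P^*,Q)+\frac On+\frac1n\sum_{B\in\mathcal B_t}D_{|B|}(Q)+\frac tn\Big[K^*+\log\frac1{\pi_{\min}}+\xi\Big]\Big\}.\tag{21}
$$

It remains to choose $Q$ with $h^2(P^*,Q)\le h^2(P^*,\mathscr M)+1/n$. ∎

**Proof of Corollary 4.** We may again assume that $t\le n$. By maximality, some parameter of the separated set lies within $n^{-1/2}$ of $\theta^*$. The corresponding $Q$ satisfies $h(P^*,Q)\le b/\sqrt n$.

Each block of $\mathcal B_t$ has size $m\ge n/(2t)$. If $mh^2(Q,P_\theta)<y^2$, then $\|\theta-\theta^*\|\le(y\sqrt{2t}+b)/(a\sqrt n)$. A comparison of volumes bounds the number of such parameters in the separated set by

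$$
\big(1+2(y\sqrt{2t}+b)/a\big)^p .
$$

By (3), $w_m(Q,y)\le3y^2/64$ for all $y\ge C(t,p,a,b)$. Hence $D_m(Q)\le C(t,p,a,b)$, and we integrate (21) with respect to $\xi$. ∎

## Appendix E. Lower bounds

### E.1 The dimension of the model

Let $N_x$ be the number of occurrences of $x$ in a sample from $Q^{\otimes m}$. The Cauchy–Schwarz inequality and (13) give

$$
w_m(Q,y)^2\le\frac{3\sqrt2\,y^2}m\ \mathbb E\sum_{x:\,Q(x)>0}\frac{(N_x-mQ(x))^2}{Q(x)}\le6\sqrt2\,d\,y^2 .
$$

Therefore $D_m(Q)\le3\cdot2^{-21/2}(64/3)^2\,6\sqrt2\,d=8d$.

### E.2 A form of Assouad's argument

**Lemma 5.** *Let $(I_i)$ be a stationary process on $\{0,\dots,d\}$. Assume that each $j\in[d]$ satisfies $\mathbb P(I_1=j)=\alpha/d$ and is absent from $I_1,\dots,I_n$ with probability at least $1/2$. For $\omega\in\{0,1\}^d$, set $X_i=0$ if $I_i=0$, and $X_i=2j-\omega_j$ if $I_i=j\ge1$. The minimax risk over these $2^d$ processes is at least $\alpha/8$.*

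*Proof.* Draw $\omega$ uniformly, independently of $(I_i)$. On the pair $\{2j-1,2j\}$, the two possible vectors of square roots of the marginal weights are at squared distance $2\alpha/d$. When $j$ is absent, $\omega_j$ is uniform given the data. The conditional mean contribution of this pair to the loss of any estimator is then at least $\frac12\cdot\frac14\cdot2\alpha/d$. This happens with probability at least $1/2$, and we sum over $j$. ∎

### E.3 Proof of part 1 of Theorem 6

Let $\ell\in[n]$ and $0<p\le1/\ell$. Let $(\eta_i)_{i\in\mathbb Z}$ be i.i.d., equal to $0$ with probability $1-p$ and uniform on $[d]$ otherwise. Let $I_i$ be the last non-zero value among $\eta_{i-\ell+1},\dots,\eta_i$, and $I_i=0$ if there is none. Then

$$
\alpha=1-(1-p)^\ell\ge\ell p/2,
$$

and a given $j\in[d]$ appears in $I_1,\dots,I_n$ with probability at most $2np/d$.

The past $(I_i)_{i\le0}$ and the future $(I_i)_{i\ge t}$ are independent for $t\ge\ell$. For $t<\ell$ they share fewer than $\ell$ of the variables $\eta_i$. Replacing these by independent copies in the definition of the future makes it independent of the past, and changes it with probability at most $2\ell p$. Hence $\beta_t\le2\ell p\,\mathbf 1_{t<\ell}$, and the same bound holds for each process of Lemma 5.

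Now let $\ell$ be the smallest $t\in[n]$ with $td/n\ge b_t$. Set $b_0=1$, $\varrho=\min(\ell d/n,\,b_{\ell-1})$ and $p=\varrho/(4\ell)$. Then $2np/d\le1/2$, and $\beta_t\le\varrho/2\le b_t$ for $t<\ell$. Lemma 5 gives $\mathcal R_n(\mathscr C)\ge\varrho/64$.

It remains to compare $\varrho$ with $\min_t\{td/n+b_t\}$. Taking $t=\ell$ shows that this minimum is at most $2\ell d/n$. If $\ell\ge2$, taking $t=\ell-1$ shows that it is at most $2b_{\ell-1}$. If $\ell=1$, then $\varrho=d/n$. In all cases the minimum is at most $2\varrho$. ∎

To prove the claim made at the end of Section 5, take $d=1$, $p=1/(4n)$ and $\ell=\lceil\frac12\log n\rceil$ in the same construction. The mutual information at lag $t$ vanishes for $t\ge\ell$. For $t<\ell$ it is at most the entropy of the shared variables, hence at most $\ell p\log(e/p)$. For $n$ large enough this is at most $e^{-\ell}\le e^{-t}$. Lemma 5 then gives a minimax risk of at least $\log n/(128n)$.

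### E.4 Proof of part 2 of Theorem 6

Set $N=1+(n-1)(1-\lambda)$ and $\alpha=\min(1,d/(2N))$. Consider the distribution that gives mass $1-\alpha$ to $0$ and $\alpha/d$ to each $j\in[d]$. Let $(I_i)$ be the stationary chain that stays in place with probability $\lambda$ and otherwise makes a new draw from this distribution.

Each process of Lemma 5 is then a Markov chain whose operator equals $\lambda\,\mathrm{Id}$ on centred functions, so it belongs to $\mathscr C$. The expected number of draws is $N$. A given $j\in[d]$ thus appears with probability at most $N\alpha/d\le1/2$. Since $N\le2\max(1,n(1-\lambda))$, Lemma 5 gives

$$
\mathcal R_n(\mathscr C)\ge\frac\alpha8\ge\frac1{32}\min\Big\{1,\frac d{n(1-\lambda)}\Big\}.\qquad∎
$$
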